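\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Curves that Specialize to Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zeuthen asked whether every family of smooth space curves has a limit composed of lines. Hartshorne showed that the answer is no if the limit is required to be nodal. We allow reduced unions of lines with arbitrary singularities and determine, up to $O(d)$ exceptions in each degree $d$, the genera for which such a limit exists: every genus $g\le (d-1)^2/8$ occurs, and only $O(d)$ larger ones do. We also show that for almost every degree and genus the Hilbert scheme of smooth space curves has a component with no such limit.
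\end{abstract}

\maketitle

\section{Introduction}

One of the oldest ways to study a smooth curve in $\PP^3$ is to break it into lines. Zeuthen's prize problem of 1901 asks whether this is possible in every family. The answer depends on which limits are admitted. Smooth curves do specialize to multiple lines without embedded points, as shown by Hartshorne, Lella and Schlesinger \cite{HLS}. Many also specialize to stick figures, that is, to nodal unions of lines \cite{HH}, but Hartshorne \cite{zeuthen} found curves on cubic surfaces which do not. One of them has degree $30$ and genus $113$ (see also \cite[\S 5]{KK}). The genera of stick figures themselves are studied in \cite{ballico}.

Between these two cases lie the reduced unions of lines with arbitrary singularities. We know of no earlier answer to Zeuthen's problem for such limits, nor of any estimate of how often it fails. The smooth curves of degree $d$ have $d^2/6+O(d)$ different genera, by the theorem of Gruson and Peskine \cite{GP2}. We prove (Theorem \ref{main}) that whenever
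\[
0\le g\le \frac{(d-1)^2}{8}
\]
some smooth curve of degree $d$ and genus $g$ lies in a family specializing to a reduced union of lines, and that only $O(d)$ larger genera have this property. Thus degeneration to lines reaches asymptotically three quarters of the pairs $(d,g)$, and for the remaining quarter {\it every} family is a counterexample. Moreover, for all but $O(d^{3/2})$ genera {\it some} family is a counterexample (Theorem \ref{components}).

In section 2 we construct the unions of lines (\ref{construct} and \ref{exist}). We use the rational quartic surfaces of \cite{GP2}, which degenerate to a double quadric. After a rescaling of coordinates the two sheets separate into quadrics tangent along a line, and the sections of an elliptic fibration break into lines.

In section 3 we follow the strategy of \cite{zeuthen} and examine the limit of a cubic surface containing the curves. The main case is a smooth quadric plus a plane. Here we extract a zero-dimensional scheme $Z$ from the plane section of the limit curve, as is done for curves on double surfaces in \cite{2h} and \cite{NS}, and bound its length (\ref{length}). Semicontinuity and an inequality for the $27$ lines (\ref{lattice}) then leave only $O(d)$ genera (\ref{cubic}). The consequences for the Hilbert scheme and an explicit example are in section 4.

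\section{Curves on a quartic surface}

We work over $\CC$. A {\it union of lines} is a reduced curve in $\PP^3$ whose components are lines, and genus means arithmetic genus. We write $H^0_{d,g}$ for the Hilbert scheme of smooth connected curves of degree $d$ and genus $g$, and call a curve {\it smoothable} if it lies in the closure of $H^0_{d,g}$ in the full Hilbert scheme. Families are taken over $R=\CC[[t]]$. The {\it general fibre} $X_\eta$ of a family $\mathcal X$ is its geometric generic fibre, and $X_0$ is its special fibre. Constants implied by $O(\cdot)$ are absolute.

Let $U\subset(\PP^2)^8$ be the dense open set of $(p_1,\dots,p_8)$ for which the cubics through the $p_i$ form a pencil of integral curves with nine distinct base points $p_1,\dots,p_9$. Let $Y$ be the blow-up of these nine points, with the usual basis $l,e_1,\dots,e_9$ of $\Pic Y$. The class $G=-K_Y$ defines an elliptic fibration $u:Y\to\PP^1$. Put
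\[
N_1=l-e_8-e_9,\qquad N_2=e_8,\qquad N=N_1+N_2.
\]
Then $N_1$ and $N_2$ are sections of $u$ meeting in one point, and $N$ moves in a pencil without base points.

\begin{lemma}\label{section}
Let $k_1,k_2\ge0$ be integers with $k_1-k_2\in\{0,1\}$. If $p_1,\dots,p_8$ are general, then $u$ has a section $E$ which meets $N_i$ transversally in $k_i$ points for $i=1,2$ and does not contain $N_1\cap N_2$.
\end{lemma}

\begin{proof}
A class $E$ with $E^2=-1$ and $E\cdot G=1$ is effective by Riemann--Roch. Since the fibres of $u$ are integral, it is the sum of a section and some whole fibres, and $E^2=-1$ shows that there are no fibres. The classes
\[
r_1=e_2-e_3,\quad r_2=e_4-e_5,\quad r_3=e_6-e_7,\quad r_4=l-e_2-e_3-e_9
\]
have square $-2$ and are orthogonal to each other and to $G,N_1,N_2$. Set
\[
E=e+c_1r_1+\dots+c_4r_4+k_2G,
\]
where $e=e_1$ if $k_1=k_2$ and $e=e_9$ otherwise. Then $E\cdot G=1$ and $E\cdot N_i=k_i$. In the first case the equation $E^2=-1$ reads $k_2=\sum c_i^2$, which is solvable by the four square theorem. In the second it reads $k_2=\sum c_i^2-c_4$. This is solvable with $c_4\in\{0,2\}$, because $k_2$ or $k_2-2$ is a sum of three squares.

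Let $I\to U$ be the $\PP^1$-bundle of pairs consisting of eight points and a cubic $\Gamma$ through them. It is smooth over the space of integral cubics, with fibres open in $(\Gamma_{\rm reg})^8$. A class $\gamma\in G^\perp/\ZZ G$ has a unique representative $al-\sum_{i=1}^8m_ie_i$, and $3a=\sum m_i$. Let $I_\gamma\subset I$ be the subscheme on which $\OO_\Gamma(al-\sum m_ip_i)$ is trivial. For fixed $\Gamma$ this line bundle defines a map $(\Gamma_{\rm reg})^8\to\Pic^0\Gamma$ with differential $(m_1,\dots,m_8)$. Hence $I_\gamma$ is smooth of codimension one if $\gamma\ne0$, and $I_\gamma\cap I_{\gamma'}$ has codimension two if $\gamma,\gamma'$ are linearly independent (either may be empty). Over a general point of $U$ the fibre of $I_\gamma$ is therefore reduced, by generic smoothness, and that of $I_\gamma\cap I_{\gamma'}$ is empty.

The fibre of $I_{E-N_i}$ is the isomorphic image of the scheme $E\cap N_i$ under $u$. It remains to see that $E-N_1$ and $N_1-N_2$ are independent in $G^\perp/\ZZ G$. The second class has square $-4$, so it is primitive in this even lattice. The first is not a multiple of it, because their product is $k_1-k_2+2\in\{2,3\}$.
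\end{proof}

A related transversality theorem for the multiples of one section is proved in \cite{UU}.

\begin{prop}\label{construct}
Let $\alpha\ge0$, $\epsilon\in\{0,1\}$, $b\ge1$ and $0\le\beta\le b/2$ be integers, and put $b_1=\lceil b/2\rceil$, $b_2=\lfloor b/2\rfloor$. There is a smoothable union of lines of degree and genus
\[
d=2\alpha+\epsilon+b+1,\qquad g=\alpha(b-1)+\epsilon(b_1-1)+\beta
\]
whose singularities are nodes and $\beta$ planar triple points.
\end{prop}

\begin{proof}
Choose $Y$ and $E$ by Lemma \ref{section} with $k_i=b_i-\beta$. Let $G_0,\dots,G_\beta$ be general fibres of $u$, and write $u=(u_0:u_1)$ with $G_0=\{u_0=0\}$. The nodal curve
\[
B_0=E+G_1+\dots+G_\beta
\]
has genus $\beta$ and meets $N_i$ transversally in $b_i$ points.

{\it The family of surfaces.} Move $p_9$ along a nonconstant arc $p_9(t)$ in the cubic $G_0$, keeping the other eight points fixed. Blowing up gives a smooth family $\mathcal Y$ over $R$ with special fibre $Y$, to which $G_0$, $N_1$, $N_2$ and all divisor classes extend. On $Y_\eta$ the restriction of $G$ to $G_0$ is $p_9(0)-p_9(t)$, which is not torsion. Thus
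\begin{equation}\label{rigid}
|jG|=\{jG_0\}\quad\text{on $Y_\eta$, for all } j\ge1.
\end{equation}
The divisors $E+(\beta+1)G$ and $N+2G$ are nef and big on $Y$. By Kawamata--Viehweg vanishing $H^1(\OO_Y(B_0))=H^1(\OO_Y(G+N))=0$, so the sections of these two line bundles lift to $\mathcal Y$. In particular $B_0$ extends to a flat family $\mathcal B\subset\mathcal Y$. The curve $B_\eta$ is irreducible: a component whose limit does not contain $E$ would have class $jG$, and this is excluded by (\ref{rigid}) because $G_0\not\subset B_0$.

Let $v_0,v_1$ be a basis of the sections of $N$ on $\mathcal Y$, where $v_0$ defines the extension $\mathcal N=\mathcal N_1+\mathcal N_2$ of $N_1+N_2$. Consider the following sections of $G+N$:
\[
x=u_0v_0,\quad y=\text{a lift of }u_1v_0,\quad z=u_0v_1,\quad w=\text{a lift of }u_1v_1.
\]
They have no common zero. The $R$-module $H^0(\OO_{\mathcal N}(G+N))$ is free of rank three and has a basis of the form $z,w,\sigma$. Changing $y$ by a combination of $tz$ and $tw$, we may assume
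\[
y|_{\mathcal N}=\tau\sigma,\qquad \tau\in tR.
\]
Here $\tau\ne0$, for otherwise $y/v_0$ would lift $u_1$, against (\ref{rigid}). On the special fibre $\sigma|_{N_i}=\lambda_i(u_0,u_1)v_1$ with $\lambda_i$ a linear form. Since $z,w,\sigma$ is a basis, $\lambda_1\ne\lambda_2$. The difference $\lambda_1-\lambda_2$ vanishes exactly at $u^*=u(N_1\cap N_2)$, and $u^*\ne(0:1)$ because $G_0$ is general.

Now consider the map
\[
\phi=(x:y:\tau z:\tau w),
\]
which is a morphism on $Y_\eta$. On $Y\setminus N$ it reduces to $(u_0:u_1:0:0)$, with image a line $L$. Near a point of $N$ we may set $v_1=1$ and write $y=v_0\tilde u+\tau\tilde\sigma$, where $\tilde\sigma$ extends $\sigma$ and $\tilde u\equiv u_1 \pmod t$. Hence the base ideal of $\phi$ is $(v_0,\tau)$. If we substitute $v_0=\tau s$, divide by $\tau$ and put $t=0$, we obtain along $N_i$ the map
\begin{equation}\label{param}
\pi_i(u,s)=(su_0:su_1+\lambda_i(u):u_0:u_1).
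\end{equation}
This is an isomorphism of $\PP^1\times\PP^1$ onto a smooth quadric $Q_i$, and $s=\infty$ corresponds to $L$. Denote by $L_i(s)$ and $M_i(u)$ the lines of $Q_i$ obtained by fixing $s$ and $u$ respectively.

{\it The union of lines.} Choose general $s_1,\dots,s_\alpha\in\CC$ and let
\[
\mathcal X=\mathcal B+\epsilon\,\mathcal N_1+\sum_{j=1}^{\alpha}\{v_0=\tau s_jv_1\}.
\]
On $Y_\eta$ the summands other than $B_\eta$ are disjoint connected nodal curves of genus zero, and they meet $B_\eta$ transversally because $N$ is transversal to $B_0$. Thus $X=X_\eta$ is a connected nodal curve of genus $g$, and $G$ has positive degree on each of its components.

We compute the specialization of the cycle $\phi_*X$. By (\ref{param}) the divisor $\{v_0=\tau s_jv_1\}$ contributes $L_1(s_j)+L_2(s_j)$, and $\mathcal N_1$ contributes $L_1(0)$. At a point $p\in B_0\cap N_i$ the family $\mathcal B$ is smooth over $R$ with coordinate $v_0$. Blowing up $(v_0,\tau)$ there adds to the special fibre a reduced $\PP^1$ with coordinate $s$, which maps isomorphically onto $M_i(u(p))$. Finally $E$ maps isomorphically onto $L$ and the $G_j$ are contracted. The limit cycle is therefore
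\[
C_0=L+\epsilon L_1(0)+\sum_{i=1}^2\Big(\sum_{j=1}^\alpha L_i(s_j)+\sum_{p\in B_0\cap N_i}M_i(u(p))\Big).
\]

For finite $s,s'$, formula (\ref{param}) shows that $\pi_1(u,s)=\pi_2(u',s')$ in exactly two cases: when $u=u'=u^*$ and $s=s'$, and when $u=u'=(0:1)$ and $s-s'=\lambda_2(0,1)-\lambda_1(0,1)\ne0$. None of the $u(p)$ equals $u^*$ or $(0:1)$, and the $s_j$ are general. So $C_0$ consists of $d$ distinct lines, and away from $L$ its singularities are $(\alpha+\epsilon)b_1+\alpha b_2+\alpha$ nodes. A value $u(p)$ occurs for both $i=1$ and $i=2$ exactly when $p$ lies on one of $G_1,\dots,G_\beta$. For such a value the lines $L,M_1(u),M_2(u)$ are concurrent and coplanar. On $L$ we thus have $\beta$ planar triple points and $b-2\beta$ nodes. A planar triple point has $\delta$-invariant $3$, so the genus of $C_0$ is
\[
\alpha b+\epsilon b_1+\alpha+(b-2\beta)+3\beta-d+1=g.
\]

Let $C$ be the image of $X$ and let $C'$ be its flat limit. The map $X\to C$ is finite, and it is birational because the limit cycle is reduced. Hence
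\[
1-g=\chi(\OO_X)\ge\chi(\OO_C)=\chi(\OO_{C'})\ge\chi(\OO_{C_0})=1-g.
\]
We conclude that $\phi$ embeds $X$ and that $C'=C_0$.

{\it Smoothing.} Let $\nu:\tilde X\to X$ be the normalization. The subsheaf of $\OO_X(X)$ of sections vanishing at the nodes is $\nu_*(\omega_{\tilde X}(G))$. It has no $H^1$, since $G$ is positive on every component. So some section of $\OO_X(X)$ is nonzero at all the nodes, and it lifts to $Y_\eta$ because $H^1(\OO_{Y_\eta})=0$. The general member of $|X|$ is therefore smooth and connected. It is embedded by $\phi$, this being an open condition. Thus $C$ is smoothable, and so is $C_0$.
\end{proof}

\begin{prop}\label{exist}
If $d\ge1$ and $0\le g\le(d-1)^2/8$, there is a smoothable union of lines of degree $d$ and genus $g$ with only nodes and planar triple points.
\end{prop}

\begin{proof}
We may assume $d\ge3$. Let $0\le a\le\lfloor(d-1)/2\rfloor-1$, and apply Proposition \ref{construct} with $2\alpha+\epsilon=a$ and $b=d-1-a$. As $\beta$ varies we obtain every integer $g$ with
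\[
\Big\lfloor\frac{a(b-1)}2\Big\rfloor\le g\le\Big\lfloor\frac{(a+1)(b-1)+1}2\Big\rfloor .
\]
The first of these intervals starts at $0$. The interval for $a+1$ starts at $\lfloor(a+1)(b-2)/2\rfloor$, so there are no gaps. For the last one $(a+1)(b-1)=\lfloor(d-1)^2/4\rfloor$.
\end{proof}

\section{Curves on a cubic surface}

We recall the classification of integral cubic surfaces which are not cones \cite{BW}, \cite[\S 9.2]{dolg}. A normal one has only rational double points and at most $27$ lines, and its minimal resolution is a weak del Pezzo surface with $K=-H$, where $H$ is the plane class. A non-normal one is a projection of the smooth cubic scroll in $\PP^4$. The projection is an isomorphism away from a conic, which maps two to one onto the double line.

Put $\pi(d)=d(d-3)/6+1$. By Halphen's bound \cite{GP1}, a smooth connected curve of degree $d>12$ has $g\le\pi(d)$ if it lies on no quadric, and $g\le d^2/8+1$ if it lies on no cubic.

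For most cubic surfaces we do not need smoothability.

\begin{prop}\label{cones}
Let $C_0$ be a union of $d>27$ lines, of genus $g$, on a possibly reducible or nonreduced cubic surface $S_0$. If no component of $S_0$ is a smooth quadric, then $g\le 3d/2+1$ or $g\ge\pi(d)-d$.
\end{prop}

\begin{proof}
Suppose that $S_0$ is integral and not a cone. Then it is a projected scroll. All but at most two of its lines are rulings different from the double line, and each such ruling meets at most one other. Hence $C_0$ has at most $5d/2$ pairs of incident lines. The intersection of a line with a union of other lines has length at most the number of lines it meets. Adding the lines one at a time, we get $g\le5d/2-d+1$.

Otherwise every component of $S_0$ is a plane or a cone. We claim that a union $C'$ of $n$ lines on a component of degree $k$ satisfies
\[
\chi(\OO_{C'})\le\frac{3n}{2}-\frac{n^2}{2k}.
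\]
This is an equality if $k=1$ or $n=0$. In the other cases $C'$ is the cone over $n$ points of a conic or a plane cubic. Their Hilbert function satisfies $h(j)\le kj+1$, so the $\delta$-invariant of the vertex is
\[
\delta=\sum_{j\ge0}(n-h(j))\ge\sum_{j\ge0}\max(n-1-kj,0)\ge\frac{(n-1)^2}{2k}+\frac{n-1}{2}.
\]
The claim follows from $\chi(\OO_{C'})=n-\delta$.

Now assign each line of $C_0$ to a component containing it. If $n_i$ lines are assigned to a component of degree $k_i$, then $\sum k_i\le3$ and
\[
1-g\le\sum_i\Big(\frac{3n_i}{2}-\frac{n_i^2}{2k_i}\Big)\le\frac{3d}{2}-\frac{d^2}{6}
\]
by the Cauchy--Schwarz inequality.
\end{proof}

Suppose next that $C_0$ lies on $S_0=Q\cup P$, where $Q$ is a smooth quadric and $P$ a plane. Let $C_P$ be the union of the $n$ lines of $C_0$ lying in $P$. The remaining lines form a divisor $C_Q$ of type $(a,b)$ on $Q$, say with $a\le b$. The ideal of $C_0\cap P$ in $P$ has the form $\II_{Z,P}(-C_P)$ with $Z$ finite, and the residual sequence with respect to $P$ is
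\begin{equation}\label{residual}
0\to\OO_Q(-a-1,-b-1)\to\II_{C_0,S_0}\to\II_{Z,P}(-n)\to0.
\end{equation}
Taking Euler characteristics gives
\begin{equation}\label{genus}
d=a+b+n,\qquad g=ab+\frac{(n-1)(n-2)}{2}-\deg Z.
\end{equation}

\begin{lemma}\label{length}
Suppose that $C_0\subset Q\cup P$ is the special fibre of a pair of flat families $\mathcal C\subset\mathcal S\subset\PP^3_R$, with $S_\eta$ normal. Then $\deg Z\le24$.
\end{lemma}

\begin{proof}
We have $Z\subset C_Q\cap P$, because $\II_{C_P}\II_{C_Q}\subset\II_{C_0}$. At most two lines of $Q$ pass through any point, so $Z$ has length at most two at each point. We show that it has at most twelve points.

Let $D=Q\cap P$ and $p\in Z$. The conic $D$ is smooth at $p$, since both lines of $Q$ through a singular point of $D$ lie in $P$. The component of $D$ through $p$ is not contained in $C_0$. Otherwise a local equation of $C_P$ in $P$ would be the restriction of a multiple of the equation of $Q$. That multiple would vanish on $C_0$ near $p$, contradicting $p\in Z$.

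Choose general affine coordinates $x,y,z$ on $\PP^3_\CC$, so that $z$ is a local coordinate on $D$ at each point of $Z$. Let $F$ be the equation of $\mathcal S$, and let $\mathcal W$ be the scheme $F=F_x=F_y=0$. The polar quadrics of $S_\eta$ have finitely many base points, so $W_\eta$ is finite and has at most $3\cdot2\cdot2=12$ points. It suffices to show that $p$ is a specialization of one of them.

Translate so that $z(p)=0$. By the Morse lemma with parameters, in the complete local ring at $p$ we can write
\[
F=\xi_1\xi_2-\varphi(z,t),\qquad (F_x,F_y)=(\xi_1,\xi_2).
\]
The complete local ring of $\mathcal W$ at $p$ is then $\CC[[z,t]]/(\varphi)$. If $p$ is not a specialization of a point of $W_\eta$, then $t$ is nilpotent in this ring, so $\varphi$ is a unit times some $t^k$. In that case $\widehat\OO_{\mathcal S,p}$ is the ring of invariants of $\mu_k$ acting on $\CC[[\theta_1,\theta_2,z]]$ with weights $(1,-1,0)$, and the $z$-axis maps onto $D$.

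The surface $\mathcal C$ is Cohen--Macaulay, hence is a Weil divisor on $\mathcal S$. Its pullback to the cover is defined by a semi-invariant $f$. We have $f(0,0,z)\ne0$, because $\mathcal C$ does not contain $D$ near $p$, and therefore $f$ is invariant. The cover is unramified in codimension one, so $f$ generates the ideal of $\mathcal C$ at $p$. But then $C_0\cap P$ is a Cartier divisor on $P$ at $p$, contrary to $p\in Z$.
\end{proof}

We also need an inequality in the Picard lattice of a weak del Pezzo surface of degree three. Let $\Lambda$ run over the $27$ classes with $\Lambda^2=-1$ and $\Lambda\cdot H=1$. For a class $D$ put
\[
\|D\|^2=(D\cdot H)^2-3D^2.
\]
By the Hodge index theorem $\|\cdot\|$ is a seminorm, and it vanishes on $H$.

\begin{lemma}\label{lattice}
If $-p\le 3D\cdot\Lambda-D\cdot H\le q$ for all $\Lambda$, then
\[
\|D\|\le\frac{\sqrt6}{3}(2p-q)+(q-p).
\]
The same holds with $p$ and $q$ interchanged.
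\end{lemma}

\begin{proof}
The statement is unchanged if we add a multiple of $H$ to $D$ or apply the Weyl group of $E_6$. So we may assume $D=ml-\sum m_ie_i$ with $m_1\ge\dots\ge m_6=0$ and $m\ge m_1+m_2+m_3$. Then $D$ is a nonnegative combination of the six classes in the table below. The right side of the inequality is increasing in $p$ and in $q$, so it is enough to prove it with $p$ and $q$ replaced by
\[
p(D)=D\cdot H-3D\cdot e_6,\qquad q(D)=3D\cdot(2l-e_2-\dots-e_6)-D\cdot H.
\]
These are linear in $D$. By the triangle inequality we need only check the six classes:
\[
\begin{array}{l|ccc}
D&p(D)&q(D)&\|D\|^2\\ \hline
l-e_1&2&4&4\\
l&3&3&6\\
2l-e_1-e_2&4&5&10\\
3l-e_1-e_2-e_3&6&6&18\\
3l-e_1-\dots-e_4&5&4&10\\
3l-e_1-\dots-e_5&4&2&4
\end{array}
\]
The corresponding bounds are $2$, $\sqrt6$, $\sqrt6+1$, $2\sqrt6$, $2\sqrt6-1$ and $2\sqrt6-2$, and each is at least $\|D\|$. For the last assertion replace $D$ by $-D$.
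\end{proof}

\begin{prop}\label{relation}
In the situation of Lemma \ref{length}, suppose that $C_\eta$ is smooth and connected. Then one of $|n-a|$, $|n-b|$, $|a+b-2n|$ is less than $500$.
\end{prop}

\begin{proof}
The surface $S_\eta$ is not a cone, since $S_0$ has no triple point. Let $S$ be its minimal resolution and $C\subset S$ the strict transform of $C_\eta$. The singularities are rational and $C\cong C_\eta$, so $\II_{C_\eta,S_\eta}(j)$ has the same cohomology as $\OO_S(jH-C)$. Put
\[
h^i(j)=h^i(\OO_S(jH-C)),\qquad h_0^i(j)=h^i(\II_{C_0,S_0}(j)).
\]
As $K_S$ is not effective, $h^0(j)$ and $h^2(j)$ are not both nonzero.

If $j\le a$ or $j\ge b$, then $H^1(\OO_Q(j-a-1,j-b-1))=0$. Thus (\ref{residual}) and Lemma \ref{length} give $h^1_0(j)\le24$. By semicontinuity and the constancy of $\chi$ we have, for these $j$,
\begin{equation}\label{semi}
h^1(j)\le24,\qquad h^0(j)\ge h^0_0(j)-24,\qquad h^2(j)\ge h^2_0(j)-24.
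\end{equation}

Take $j=b+5$. By (\ref{residual}) we have $h^0_0(j)\ge25$, so $D_1=(b+5)H-C$ is effective. Hence $h^2(j)=0$ and
\[
h^2(\OO_P(j-n))\le h^2_0(j)\le24,
\]
which gives $n-j\le8$.

Next take $j=a-7$. Then $h^2_0(j)\ge49-\deg Z\ge25$, so $D_2=C-(a-6)H$ is effective by duality. Hence $h^0(j)=0$ and
\[
h^0(\OO_P(j-n))\le h^0_0(j)+\deg Z\le48,
\]
which gives $j-n\le8$. We have shown that
\begin{equation}\label{between}
a-15\le n\le b+13.
\end{equation}

Each of the $27$ classes is represented by an effective divisor $\Lambda$ with $\chi(\OO_\Lambda)=1$. Since $(K_S-D_i+\Lambda)\cdot H<0$, we have $H^2(\OO_S(D_i-\Lambda))=0$. With (\ref{semi}) and duality this yields
\[
24\ge h^1(\OO_S(D_i))\ge h^1(\OO_\Lambda(D_i))\ge-D_i\cdot\Lambda-1
\]
for $i=1,2$. In other words,
\begin{equation}\label{secant}
a-31\le C\cdot\Lambda\le b+30\quad\text{for all }\Lambda.
\end{equation}

Put $m=\min(n-a,b-n)$ and $r=|a+b-2n|$. We apply Lemma \ref{lattice} with $p=d-3a+93$ and $q=3b-d+93$, using the first inequality if $a+b\ge2n$ and the second otherwise. The result is
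\[
\|C\|\le\sqrt6\,m+r+76.
\]
On the other hand $C^2=2g-2+d$, so (\ref{genus}) gives
\begin{equation}\label{norm}
\|C\|^2=6(n-a)(b-n)+r^2-3(a+b-2n)+6\deg Z,
\end{equation}
which is at least $6m^2+6mr+r^2-3r$. Comparing the two estimates, we find
\[
(6-2\sqrt6)\,mr\le152\sqrt6\,m+155\,r+5776.
\]
If $m,r\ge500$, the left side exceeds $1.1\,mr$ and the right side is less than $1.08\,mr$. So $m<500$ or $r<500$. Finally $m\ge-15$ by (\ref{between}).
\end{proof}

\begin{thm}\label{cubic}
For each $d$ there is a set $\Sigma_d$ of $O(d)$ integers with the following property. Let $\mathcal C\subset\PP^3_R$ be a flat family of curves of degree $d$ and genus $g$. If $C_\eta$ is a smooth connected curve on a surface of degree at most three and $C_0$ is a union of lines, then $g\in\Sigma_d$.
\end{thm}

\begin{proof}
We may assume $d>27$. A smooth curve in a plane or on a quadric has genus $\binom{d-1}{2}$ or $(k-1)(d-k-1)$ with $0<k<d$. We put these values in $\Sigma_d$. In the remaining case $g\le\pi(d)$, and $\mathcal C$ lies on a flat family $\mathcal S$ of cubics with $S_\eta$ integral. Proposition \ref{cones} leaves $O(d)$ values of $g$ unless $S_0=Q\cup P$ as above, and then $S_\eta$ is not a cone.

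If $S_\eta$ is not normal, $C_\eta$ lifts isomorphically to the smooth cubic scroll. Its class, and hence its genus, is determined by $d$ and by its intersection number with a ruling, which lies between $0$ and $d$. If $S_\eta$ is normal, Proposition \ref{relation} leaves $O(d)$ triples $(a,b,n)$ with sum $d$. By (\ref{genus}) and Lemma \ref{length} each triple gives at most $25$ genera.
\end{proof}

\section{Families}

We now combine the two preceding sections. We first ask whether some family of given degree and genus has a limit composed of lines, and then whether all of them do.

\begin{thm}\label{main}
Let $\mathcal Z_d$ be the set of genera of smoothable unions of $d$ lines in $\PP^3$. Then $\mathcal Z_d$ contains every integer $g$ with $0\le g\le(d-1)^2/8$, and only $O(d)$ other integers. In particular
\[
\frac{\#\mathcal Z_d}{\#\{g: H^0_{d,g}\ne\emptyset\}}=\frac34+O\Big(\frac1d\Big).
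\]
\end{thm}

\begin{proof}
The first assertion is Proposition \ref{exist}. A smoothable union of lines is the special fibre of a flat family over $R$ with smooth connected general fibre. If $d>12$ and $g>d^2/8+1$, the general fibre lies on a cubic by Halphen's bound, so $g\in\Sigma_d$. There are $O(d)$ integers between $(d-1)^2/8$ and $d^2/8+1$. Finally, by \cite{GP2} the genera of smooth connected curves of degree $d$ are the integers $0\le g\le\pi(d)$ together with the genera of curves on planes and quadrics.
\end{proof}

\begin{remark}
The error term has the right order. A smooth curve of type $(k,d-k)$ on a smooth quadric specializes to a stick figure, and these curves have $d/\sqrt8+O(1)$ different genera greater than $(d-1)^2/8$.
\end{remark}

\begin{thm}\label{components}
Let $d>27$. For all but $O(d)$ of the integers $g$ with
\[
\frac{d^{3/2}}{\sqrt3}+2d\le g\le\pi(d),
\]
the scheme $H^0_{d,g}$ has an irreducible component whose closure contains no union of lines. Thus such a component exists for all but $O(d^{3/2})$ of the genera of smooth curves of degree $d$.
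\end{thm}

\begin{proof}
Gruson and Peskine \cite{GP2} (see also \cite{bourbaki}) show that a smooth cubic surface $S$ contains a smooth connected curve $C'$ of degree $d'$ and genus $g'$ whenever
\[
\frac{d'^{\,3/2}}{\sqrt3}-d'+1<g'\le\pi(d').
\]
This applies to $d'=d-9$ and $g'=g-3d+18$. The class $C'$ is nef, so $C'+3H$ is very ample. A smooth member $C$ has degree $d$ and genus $g$, and
\[
H^1(\PP^3,\II_C(3))=H^1(\OO_S(-C'))=0.
\]
As in \cite{kleppe}, this vanishing keeps the deformations of $C$ on cubic surfaces. Indeed it gives $h^0(\OO_C(3))\le19$, and the same inequality holds for all nearby curves.

Let $W$ be a component of $H^0_{d,g}$ containing $C$. Its general curve lies on a cubic. If the closure of $W$ contains a union of lines, then $g\in\Sigma_d$ by Theorem \ref{cubic}.
\end{proof}

\begin{example}
Let $k\ge150$ and let $C$ be a smooth curve of class
\[
k(4l-2e_1-e_2-e_3-e_4-e_5)+3H
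\]
on a smooth cubic surface. Then $d=6k+9$, $g=4k^2+15k+10$ and $\|C\|^2=12k^2$. The class $C-3H$ is nef and big, so $H^1(\II_C(3))=0$. Hence the nearby curves lie on smooth cubics and have the same class. We claim that no component of the Hilbert scheme through $C$ contains a union of lines.

Since $3d/2+1<g=\pi(d)-2k^2<\pi(d)-d$, the limit cubic would have to be a smooth quadric plus a plane. The lines $e_6$ and $2l-e_2-\dots-e_6$ have intersection numbers $3$ and $4k+3$ with $C$. By (\ref{secant}) the difference $T=b-a$ is therefore at least $4k-61$. But (\ref{between}) and (\ref{norm}) give
\[
12k^2\ge T^2-33T-540\ge16k^2-620k+5194,
\]
which is false for $k\ge150$.
\end{example}

\begin{remark}
Theorem \ref{components} and the upper bound in Theorem \ref{main} apply in particular to stick figures. The lower bound uses the triple points of Proposition \ref{construct}, which raise the genus one unit at a time. We have not determined the proportion of genera attained by smoothable stick figures.
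\end{remark}

\end{document}
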